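\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{booktabs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\bfs}{\textsc{bfs}}
\newcommand{\dfs}{\textsc{dfs}}
\newcommand{\lbfs}{\textsc{lbfs}}
\newcommand{\ldfs}{\textsc{ldfs}}
\newcommand{\mcs}{\textsc{mcs}}
\newcommand{\mns}{\textsc{mns}}

\title{End Vertices of Graph Searches on Chordal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The end vertex problem asks whether a given vertex can be visited last by a graph search. Cao, Rong, Wang, and Wang solved it in $O(n^2)$ time for maximum cardinality search on chordal graphs. They conjectured that on this class it is also polynomial-time solvable for breadth-first search and lexicographic breadth-first search. We show that \emph{all} end vertices of maximum cardinality search on a chordal graph can be listed in $O(n+m)$ time. We then prove both parts of the conjecture by giving $O(nm)$-time algorithms. This completes the classification of the problem on chordal graphs for the six standard searches. Finally, under the strong exponential time hypothesis, maximum cardinality search is the only one of the six whose end vertices can be listed in truly subquadratic time on chordal graphs.
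\end{abstract}

\section{Introduction}

A graph search visits the vertices of a graph one at a time, following a rule that usually leaves many ties. Six rules have become standard \cite{corneil-krueger}: breadth-first search (\bfs), depth-first search (\dfs), their lexicographic versions (\lbfs{} and \ldfs), maximum cardinality search (\mcs), and maximal neighborhood search (\mns). Many of their applications rest on the vertex visited last. Both \lbfs{} and \mcs{} can recognize chordal graphs because on such a graph this vertex is simplicial \cite{rtl,tarjan-yannakakis}, and multi-sweep algorithms use it as the start of the next search; see \cite{cao-li-wu} for a recent example.

Corneil, K\"ohler, and Lanlignel \cite{ckl} asked which vertices can come last. For \lbfs, they showed that this \emph{end vertex problem} is easy on interval graphs and NP-complete on weakly chordal graphs. Chordal graphs, which lie between the two, were left open. Charbit, Habib, and Mamcarz \cite{charbit} solved the problem for \bfs{} and \lbfs{} on split graphs, where it is NP-complete for \dfs. The \mns{} end vertices of chordal graphs were characterized by Berry et al.~\cite{berry}; see also Beisegel et al.~\cite{beisegel}.

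The work closest to ours is that of Cao, Rong, Wang, and Wang \cite{cao}. On chordal graphs, they gave an $O(n^2)$-time algorithm for \mcs{} and a linear-time algorithm for \ldfs, and they conjectured that the two remaining searches, \bfs{} and \lbfs, admit polynomial-time algorithms. Later work has considered the more general problem of finding a search ordering that extends a given partial order. Scheffler \cite{scheffler} solved it for several searches on split graphs and chordal bipartite graphs, and Rong, Yang, and Li \cite{rong-yang-li} solved it for \mcs{} on chordal graphs. To our knowledge, the quadratic bound has not been improved, and both parts of the conjecture have remained open. Figure~\ref{fig:overview} compares these results with ours.

\begin{figure}[ht]
  \centering\small
  \begin{tabular}{lll}
    \toprule
    search & previously known & this paper\\
    \midrule
    \mcs & $O(n^2)$ for one vertex \cite{cao} & $O(n+m)$ for all vertices\\
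    \lbfs & open \cite{ckl,cao} & $O(nm)$\\
    \bfs & open \cite{charbit,cao} & $O(nm)$\\
    \ldfs, \mns & $O(n+m)$ for one vertex \cite{beisegel,berry,cao} & \\
    \dfs & NP-complete \cite{charbit} & \\
    \bottomrule
  \end{tabular}
  \caption{The end vertex problem on connected chordal graphs with $n$ vertices and $m$ edges.}
  \label{fig:overview}
\end{figure}

Cao et al.\ showed that an \mcs{} ending with $z$ has to cross a sequence of separators of increasing sizes. They describe this sequence in the weighted clique graph, which may have quadratic size, and they test one vertex with two searches. We keep their recursion on minimum separators, but show that it can be carried out on any one clique tree. The conditions to be checked then concern the pieces of the tree and no longer mention $z$, so a single pass serves all vertices.

\begin{theorem}\label{thm:mcs}
  All \mcs{} end vertices of a chordal graph can be listed in $O(n+m)$ time.
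\end{theorem}

Our main technical contribution concerns \lbfs. Unlike \mcs, it alternates between the sides of a separator. A part of the graph that would be finished after $z$ may be rescued by starting the search there, or by making a detour into it. But a detour constrains the order in which a separator is visited, and this can delay other parts. We arrange the possible detours in a tree and prove a monotonicity property: if we make only detours that are necessary, and the search still ends with a vertex $v\ne z$, then the next detour toward $v$ is necessary as well. Hence at most $2n$ sweeps decide the problem, without backtracking.

\begin{theorem}\label{thm:lbfs}
  The \lbfs{} end vertex problem can be solved in $O(nm)$ time on chordal graphs.
\end{theorem}

For \bfs, the essential choice is a shortest path from the start vertex to $z$. As we walk along this path, we need to know which vertices are still competing with $z$ for the last place. In general this depends on the whole path walked so far. In a chordal graph it depends only on the current vertex, and the problem becomes one of reachability.

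\begin{theorem}\label{thm:bfs}
  The \bfs{} end vertex problem can be solved in $O(nm)$ time on chordal graphs.
\end{theorem}

Thus, on chordal graphs the problem is NP-complete for \dfs{} and polynomial-time solvable for the other five searches. We do not know whether the bounds in Theorems~\ref{thm:lbfs} and~\ref{thm:bfs} can be made linear. For listing all end vertices, however, a counterpart of Theorem~\ref{thm:mcs} is unlikely.

\begin{theorem}\label{thm:listing}
  Assume the strong exponential time hypothesis, and let $\varepsilon>0$. For none of \bfs, \lbfs, \ldfs, and \mns{} can all end vertices of a split graph be listed in $O((n+m)^{2-\varepsilon})$ time.
\end{theorem}

\section{Preliminaries}

The input graph $G$ is simple, undirected, and connected, and it has at least two vertices. It is \emph{chordal} if its only induced cycles are triangles. For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $N[X]=X\cup N(X)$. We call $X$ connected if $G[X]$ is, and we identify components with their vertex sets. A vertex is \emph{simplicial} if its neighborhood is a clique.

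Let $\sigma$ be an ordering of $V(G)$. A set $X$ \emph{precedes} a set $Y$ if $x<_\sigma y$ for all $x\in X$ and $y\in Y$. A subset $X$ of $Y$ is an \emph{initial segment} of $Y$ if it precedes $Y\setminus X$, and a \emph{prefix} is an initial segment of $V(G)$. For distinct sets $X$ and $Y$, we write $X\succ_\sigma Y$ if the first vertex of the symmetric difference $X\triangle Y$ belongs to $X$.

During a search, the \emph{label} of an unvisited vertex is the set of its visited neighbors. An \mcs{} selects a vertex whose label has maximum size, and an \lbfs{} selects one whose label is largest under $\succ_\sigma$. Both may begin with any clique, and neither selects a vertex whose label is properly contained in another label. An \lbfs{} ordering $\sigma$ is a \bfs{} ordering, and for every prefix $A$ and all $u,v\notin A$ it satisfies
\begin{equation}\label{eq:lex}\tag{$\star$}
  N(u)\cap A\succ_\sigma N(v)\cap A \quad\Longrightarrow\quad u<_\sigma v.
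\end{equation}
An \lbfs{} that breaks ties by a given ordering can be run in $O(n+m)$ time \cite{habib}. A vertex is an \emph{end vertex} of a search if it is last in some ordering produced by that search.

We call an ordering \emph{perfect} if the earlier neighbors of each vertex form a clique, i.e., if its reversal is a perfect elimination ordering. Its restriction to an induced subgraph is again perfect, and the vertex of an induced path that comes last is always an end of the path. All \lbfs{} and \mcs{} orderings of a chordal graph are perfect \cite{rtl,tarjan-yannakakis}; in particular, their end vertices are simplicial. We will often use the following standard fact.

\begin{proposition}\label{prop:first}
  Let $\sigma$ be a perfect ordering, and let $w$ be the first vertex of a connected set $W$. Every vertex of $N(W)$ that precedes $w$ is adjacent to $w$. In particular, if $W$ is a component of $G-A$ for a prefix $A$, then $N(w)\cap A=N(W)$.
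\end{proposition}
\begin{proof}
  Let $a\in N(W)$ precede $w$, and take an induced $a$--$w$ path in $G[W\cup\{a\}]$. An inner vertex of this path would come after both ends, so there is none.
\end{proof}

\section{Maximum cardinality search on chordal graphs}

Let $G$ be a chordal graph, and fix a \emph{clique tree} $T$ of $G$: a tree on the maximal cliques in which the cliques containing any one vertex form a subtree. For an edge $e=KK'$ of $T$, let $S_e=K\cap K'$, and call $|S_e|$ the \emph{weight} of $e$. For a subtree $P$ of $T$, let $V_P$ be the union of its cliques. We need the following standard facts \cite{blair-peyton}. A clique tree can be built in $O(n+m)$ time, and its cliques have total size $O(n+m)$. The minimal separators of $G$ are exactly the sets $S_e$. Each subtree $P$ is a clique tree of $G[V_P]$. A vertex is simplicial if and only if it lies in only one maximal clique.

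We call a graph \emph{$t$-connected} if no set of fewer than $t$ vertices separates two other vertices; a complete graph is $t$-connected for every $t$. Thus $G[V_P]$ is $t$-connected if all edges of $P$ have weight at least $t$.

\begin{proposition}\label{prop:connected}
  In a perfect ordering of a $t$-connected graph, the $i$th vertex has at least $\min\{i-1,t\}$ earlier neighbors.
\end{proposition}
\begin{proof}
  Let $A$ consist of the first $i-1$ vertices, and let $C$ be the component containing the $i$th vertex after $A$ is deleted. By Proposition~\ref{prop:first}, the set of its earlier neighbors is $N(C)$. Either $N(C)=A$, or $N(C)$ separates $C$ from $A\setminus N(C)$.
\end{proof}

We decompose $T$ into \emph{clusters}. The tree $T$ itself is a cluster. If a cluster $P$ has an edge, then we delete all its edges of minimum weight, and the resulting subtrees are clusters, called the \emph{children} of $P$. (The same operation on the weighted clique graph underlies the critical edges of \cite{cao} and the layer structure of \cite{rong-yang-li}.) A child $P'$ of $P$ is \emph{uniform} if $S_e$ is the same set for all edges $e$ of $P$ that leave $P'$. We then denote this set by $S(P')$. We regard $T$ as uniform, with $S(T)=\emptyset$. For every uniform cluster $P$, the clique $S(P)$ contains no simplicial vertex of $G$, and its size is less than the weight of every edge of $P$.

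Let $z$ be a simplicial vertex. A uniform cluster $P$ containing $N[z]$ is \emph{feasible} if $G[V_P]$ has an \mcs{} ordering that has $S(P)$ as a prefix and ends with $z$.

\begin{lemma}\label{lem:cluster}
  Let $P$ be a uniform cluster, and let $P'$ be a child of $P$ containing $N[z]$. Then $P$ is feasible if and only if $P'$ is uniform and feasible, and some clique of $P$ outside $P'$ contains $S(P)$.
\end{lemma}
\begin{proof}
  We work in the graph $H=G[V_P]$. Let $t$ be the minimum weight in $P$, and let $O=V_P\setminus V_{P'}$. The graph $H$ is $t$-connected, while $H[V_{P'}]$ is $(t+1)$-connected and has at least $t+1$ vertices. For each edge $e$ of $P$ leaving $P'$, let $O_e$ consist of the vertices outside $S_e$ in the cliques of $P$ that $e$ separates from $P'$. By the definition of clique trees, the sets $O_e$ are nonempty and partition $O$, and $N(O_e)=S_e$. In particular, a vertex of $O$ has at most $t$ neighbors in $V_{P'}$.

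  For the if direction, let $S=S(P')$. Since $N(O)=S$ is a clique, any path of $H$ between two vertices of $O\cup S$ can be shortened to one inside $O\cup S$. Hence $H[O\cup S]$ is $t$-connected. It contains the clique $S(P)$ by assumption, so it has an \mcs{} ordering with prefix $S(P)$. At the $i$th step of this ordering, the selected vertex has at least $\min\{i-1,t\}$ visited neighbors by Proposition~\ref{prop:connected}, and a vertex of $V_{P'}\setminus S$ has at most that many. Thus the ordering is the beginning of an \mcs{} of $H$. When it is finished, the label of each remaining vertex is its neighborhood in $S$. As $P'$ is feasible, we can complete the search so that it ends with $z$.

  For the only if direction, let $\sigma$ be an ordering showing that $P$ is feasible. Let $S$ consist of the first $t$ vertices of $V_{P'}$, let $y$ be the next vertex of $V_{P'}$, and let $A$ be the set of all vertices before $y$. By Proposition~\ref{prop:connected} applied to $H[V_{P'}]$, the set $S\cup\{y\}$ is a clique. An earlier neighbor of $y$ in $O$ would be adjacent to all these $t+1$ vertices, which is impossible. So $y$ is selected with label $S$. The component $C$ of $H-A$ containing $y$ therefore has $N(C)=S$, and it contains the connected set $V_{P'}\setminus S$.

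  We claim that $O\subseteq A$. Otherwise, consider the moment at which the first vertex $u$ of $O\setminus A$ is selected. If $u\in C$, then its visited neighbors are all in $V_{P'}$, so there are at most $t$ of them. If $u\notin C$, then they are all in $A$, and there are at most $t$ of them because $y$ was selected. But $z$ is still unvisited, and the next vertex of $V_{P'}$ has at least $t+1$ visited neighbors by Proposition~\ref{prop:connected}. This contradiction proves the claim.

  Hence $A=O\cup S$ and $C=V_{P'}\setminus S$. No vertex of $O$ has a neighbor in $C$, so every $S_e$ is contained in $S$, and thus equals $S$. So $P'$ is uniform, and the restriction of $\sigma$ to $V_{P'}$ shows that it is feasible. Finally, the first $t+1$ vertices of $\sigma$ form a clique containing $S(P)$. They all lie in $A$, so one of them is in $O$. A clique of $P$ containing them is therefore outside $P'$.
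\end{proof}

The cluster consisting of $N[z]$ alone is feasible whenever it is uniform. Induction now gives the following counterpart, for a single clique tree, of the characterization of Cao et al.~\cite[Theorem~3.7]{cao}.

\begin{theorem}\label{thm:mcs-char}
  Let $z$ be a simplicial vertex of a chordal graph, and let $T=P_0\supset P_1\supset\dots\supset P_k$ be the clusters containing $N[z]$. Then $z$ is an \mcs{} end vertex if and only if, for $i=1,\dots,k$,
  \begin{enumerate}[(i)]
  \item $P_i$ is uniform; and
  \item some clique of $P_{i-1}$ outside $P_i$ contains $S(P_{i-1})$.
  \end{enumerate}
\end{theorem}

\begin{figure}[ht]
  \centering
  \fbox{\begin{minipage}{.92\textwidth}\small
      \textsc{Input}: A uniform cluster $P$, the set $S(P)$, and a clique $K$ of $P$ containing $S(P)$.\\
      \textsc{Output}: The simplicial vertices $z$ of $G$ for which $P$ is feasible.\\[4pt]
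      1.\quad \textbf{if} $P$ has no edge \textbf{then} output the simplicial vertices of $G$ in $K$ and \textbf{return};\\
      2.\quad \textbf{for each} uniform child $P'$ of $P$ \textbf{do}\\
      2.1.\qquad $K'\leftarrow$ the end in $P'$ of some edge of $P$ leaving $P'$;\\
      2.2.\qquad \textbf{if} $K$ is outside $P'$ or $S(P)\subseteq S(P')$ \textbf{then} recurse on $(P',S(P'),K')$.
    \end{minipage}}
  \caption{Procedure for listing the \mcs{} end vertices of a chordal graph.}
  \label{fig:mcs}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:mcs}]
  We call the procedure in Figure~\ref{fig:mcs} with $T$, the empty set, and any maximal clique. If $K$ is outside $P'$, then it witnesses condition (ii) of Theorem~\ref{thm:mcs-char}. If $K$ is in $P'$, then (ii) holds exactly when $S(P)\subseteq S(P')$, because the cliques containing $S(P)$ form a subtree. The output is therefore correct.

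  For the running time, we compute all sets $S_e$ as sorted lists and find the simplicial vertices beforehand, in $O(n+m)$ time. Step~1 takes $O(n+m)$ time in total. Suppose that $P$ has $p\ge1$ edges, of which $r$ have the minimum weight $t$. We find its children in $O(p)$ time, and all comparisons of sets take $O(rt)$ time. Each edge is deleted only once. Moreover, an edge of weight $w$ belongs to at most $w$ clusters, because their minimum weights are distinct integers between $1$ and $w$. Step~2 thus takes $O(\sum_e|S_e|)=O(n+m)$ time over all calls.
\end{proof}

\section{Lexicographic breadth-first search on chordal graphs}

Throughout this section, $G$ is chordal and $z$ is the vertex to be tested. We may assume that $z$ is simplicial. We fix an \lbfs{} ordering $\tau$ that \emph{starts} with $z$.

We first determine the order of two vertices that are separated by visited vertices. Let $Q$ be a vertex set, and let $v$ and $z$ lie in distinct components $B$ and $Z$ of $G-Q$. For $u\in\{v,z\}$ and $j\ge0$, the \emph{$j$-ball} of $u$ consists of the vertices at distance at most $j$ from $u$ in $G-Q$. Let $Q_j(u)$ be the set of vertices of $Q$ with a neighbor in this ball. We say that $v$ \emph{lags at $Q$} in an ordering $\sigma$ if $Q_j(v)\ne Q_j(z)$ for some $j$, and $Q_j(z)\succ_\sigma Q_j(v)$ for the smallest such $j$. This depends only on the order of the vertices of $Q$.

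\begin{lemma}\label{lem:lag}
  With this notation, let $\sigma$ be an \lbfs{} ordering of $G$.
  \begin{enumerate}[(i)]
  \item Suppose that $N(Z)$ precedes $B\cup Z$. If $v$ lags at $Q$, then $z<_\sigma v$.
  \item Suppose that $Q$ precedes $B\cup Z$ and, in case $N(B)=N(Z)$, that the first vertex of $B\cup Z$ is in $B$. If $v$ does not lag at $Q$, then $v<_\sigma z$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $A$ be the longest prefix disjoint from $B\cup Z$; in both parts, $N(Z)\subseteq A$. Let $v_j$ and $z_j$ be the first vertices of the $j$-balls of $v$ and $z$. By Proposition~\ref{prop:first}, we have $v_{j+1}\in N[v_j]$ and $z_{j+1}\in N[z_j]$, and
  \begin{equation}\label{eq:ball}\tag{$\dag$}
    N(v_j)\cap A=Q_j(v)\cap A,\qquad N(z_j)\cap A=Q_j(z).
  \end{equation}

  We claim that if $Q_j(v)=Q_j(z)$, then $v_j<_\sigma z_j$ if and only if $v_{j+1}<_\sigma z_{j+1}$. By \eqref{eq:ball}, the vertices $v_j$ and $z_j$ then have the same neighbors in $Q$, so $N(v_j)\triangle N(z_j)$ lies in the union of the two $(j+1)$-balls. Suppose that $v_{j+1}<_\sigma z_{j+1}$ but $z_j<_\sigma v_j$. Then $v_{j+1}<_\sigma z_j<_\sigma v_j$. So $v_{j+1}$ is a neighbor of $v_j$, and it is the first vertex of $N(v_j)\triangle N(z_j)$. This contradicts \eqref{eq:lex}. The other direction is symmetric.

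  If $Q_j(v)=Q_j(z)$ for all $j$, then only part (ii) is relevant. For large $j$ the balls are $B$ and $Z$. Thus $N(B)=N(Z)$ and $v_j<_\sigma z_j$, and the claim gives $v<_\sigma z$. Otherwise, take the smallest $j$ for which the two sets differ. By the claim, $v$ and $z$ are in the same order as $v_j$ and $z_j$. The first vertex of $Q_j(v)\triangle Q_j(z)$ lies in $Q_j(z)\subseteq A$ in part (i), and in $Q_j(v)\subseteq Q\subseteq A$ in part (ii). Both conclusions now follow from \eqref{eq:ball} and \eqref{eq:lex}.
\end{proof}

We now build the \emph{detour tree}. It is rooted, and its levels alternate between \emph{clique nodes} and \emph{separator nodes}. Every node $\alpha$ has a \emph{bag} $Q_\alpha$, and every node except the root has a \emph{branch} $W_\alpha$. A clique node also has an auxiliary set $D_\alpha$.
\begin{itemize}
\item The root is a clique node $\alpha$ with $Q_\alpha=N(z)$ and $D_\alpha=V(G)\setminus N[z]$.
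\item For a clique node $\alpha$, we group the components of $G[D_\alpha]$ by their neighborhoods in $G$. Each group gives a child $\beta$ of $\alpha$, where $W_\beta$ is the union of the group and $Q_\beta=N(W_\beta)$.
\item For a separator node $\beta$, each component $B$ of $G[W_\beta]$ gives a child $\gamma$ of $\beta$. The \emph{pivot} of $\gamma$ is the first vertex $x$ of $B$ in $\tau$. We set $W_\gamma=B$, $Q_\gamma=Q_\beta\cup\{x\}$, and $D_\gamma=B\setminus\{x\}$.
\end{itemize}
Each vertex outside $N[z]$ is the pivot of exactly one node, so there are fewer than $2n$ nodes. No bag or branch contains $z$, and siblings have disjoint branches. We let $Z_\alpha$ denote the component of $G-Q_\alpha$ containing $z$.

\begin{proposition}\label{prop:tree}
  Every bag is a clique. If $\delta$ is a child of $\alpha$, then the following hold.
  \begin{enumerate}[(i)]
  \item $W_\delta$ is a union of components of $G-Q_\alpha$, and $N(W_\delta)=Q_\alpha\cap Q_\delta$. The set $Q_\alpha$ precedes $W_\delta$ in $\tau$.
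  \item In the subtree rooted at $\delta$, all branches are subsets of $W_\delta$ and all bags are subsets of $N[W_\delta]$.
  \item If $\alpha$ has a pivot, then it belongs to $Q_\delta$. If $\delta$ has a pivot, then $Z_\delta=Z_\alpha$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  We show by induction that for every clique node $\gamma$, the set $Q_\gamma$ is a clique that contains $N(D_\gamma)$ and precedes $D_\gamma$ in $\tau$. This holds at the root because $N[z]$ is a clique and a prefix of $\tau$. Let $\gamma$ have branch $B$ and pivot $x$. By induction, $N(B)$ is a clique preceding $B$, and by Proposition~\ref{prop:first}, $x$ is adjacent to all of it. So $Q_\gamma=N(B)\cup\{x\}$ is as required.

  Assertions (i) and (ii) follow from this and the construction. For (iii), the branch of a clique node is connected, so each component left after deleting the pivot has a neighbor of the pivot. Moreover, the pivot of $\delta$ is not in $Z_\alpha$, by (i).
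\end{proof}

Informally, a clique node stands for the decision to enter its branch before the neighborhood of the branch is completely visited. A separator node stands for a weaker decision: to complete its bag, and then break the tie against the side of $z$. Such ties matter. In the graph with maximal cliques $\{v,b\}$, $\{b,a,a'\}$, $\{a,a',c\}$, and $\{c,z\}$, the \lbfs{} orderings $\langle a,a',c,b,z,v\rangle$ and $\langle a,a',b,c,v,z\rangle$ agree on every pair of adjacent vertices, but have different end vertices.

A \emph{trunk} is a set $U$ of nodes that contains the root and is closed under taking parents. A \emph{frontier node} of $U$ is a node outside $U$ whose parent is in $U$. The branches of the frontier nodes partition the vertices, other than $z$, that are in no bag of $U$. We define an ordering $\omega(U)$ of $V(G)$ as follows. Traverse $U$ in postorder, taking siblings in nondecreasing order of bag size. At the turn of a node $\alpha$,
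\begin{enumerate}[(1)]
\item list the vertices of $Q_\alpha$ not yet listed, in the \emph{reverse} order of $\tau$; and then
\item list the branches of the frontier nodes that are children of $\alpha$, each in the order of $\tau$.
\end{enumerate}
The vertex $z$ is listed at the very end. The algorithm is given in Figure~\ref{fig:lbfs}.

\begin{figure}[ht]
  \centering
  \fbox{\begin{minipage}{.92\textwidth}\small
      \textsc{Input}: A chordal graph $G$ and a simplicial vertex $z$.\\
      \textsc{Output}: Whether $z$ is an \lbfs{} end vertex of $G$.\\[4pt]
      1.\quad compute $\tau$ and the detour tree; $U\leftarrow\{\text{the root}\}$;\\
      2.\quad \textbf{repeat}\\
      2.1.\qquad run \lbfs, always selecting the tied vertex that is first in $\omega(U)$;\\
      2.2.\qquad $v\leftarrow$ the last visited vertex;\\
      2.3.\qquad \textbf{if} $v=z$ \textbf{then return} ``yes'';\\
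      2.4.\qquad \textbf{if} $v$ is in a bag of $U$ \textbf{then return} ``no'';\\
      2.5.\qquad add to $U$ the frontier node whose branch contains $v$.
    \end{minipage}}
  \caption{Algorithm for the \lbfs{} end vertex problem on chordal graphs.}
  \label{fig:lbfs}
\end{figure}

An answer ``yes'' comes with an ordering that proves it. For the next four lemmas, we therefore assume that there is an \lbfs{} ordering $\pi$ ending with $z$, and we identify the detours it makes. For a proper prefix $A$ of $\pi$, let $C_A$ be the component of $G-A$ containing $z$. A vertex $u$ is \emph{live} if $u\in C_A$, where $A$ is the set of vertices before $u$ in $\pi$. A node is \emph{marked} if
\begin{itemize}
\item it is the root; or
\item its branch contains a live vertex; or
\item it is a separator node whose bag is $N(C_A)$ for some proper prefix $A$ of $\pi$.
\end{itemize}
The branch of a separator node contains a live vertex exactly when the node has a marked child. Our aim is to show that the algorithm adds only marked nodes. In the next two lemmas, all comparisons refer to $\pi$.

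\begin{lemma}\label{lem:enter}
  Let $B$ be the branch of a marked clique node other than the root. Let $b$ be the first vertex of $B$, and let $A$ be the set of vertices before $b$.
  \begin{enumerate}[(i)]
  \item $N(C_A)\subseteq N(B)$, and $N(B)$ meets $C_A$. In particular, $N(B)$ does not precede $b$.
  \item $N(B)$ precedes every vertex outside $N[B]$ that comes after $b$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The set $B$ is connected, avoids $A$, and contains a live vertex, so $B\subseteq C_A$. By Proposition~\ref{prop:first}, $N(C_A)=N(b)\cap A\subseteq N(B)$. As $z\in C_A\setminus B$, the set $C_A$ meets $N(B)$.

  For (ii), let $y$ be the first vertex after $b$ outside $N[B]$, and let $A'$ be the set of vertices before $y$. Suppose that there is a vertex $s\in N(B)\setminus A'$. Since $s\in C_A$ and $N(B)$ is a clique, $N(s)\cap A=N(C_A)=N(b)\cap A$. From $b<_\pi y<_\pi s$ and \eqref{eq:lex}, we get $N(y)\cap A=N(C_A)$ as well. Moreover, $A'\setminus A\subseteq N[B]$, and $y$ has no neighbor in $B$. So $y$ is selected with a label contained in $N(B)\cap A'$.

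  Let $C$ be the component of $G-A'$ containing $s$. Then $N(C)$ contains $N(B)\cap A'$. It also contains a vertex of $B$, because $B\cup\{s\}$ is connected and $b\in A'$. By Proposition~\ref{prop:first}, some vertex of $C$ has label $N(C)$, which properly contains the label of $y$. This is a contradiction.
\end{proof}

The following lemma says that the detours made by $\pi$ are nested.

\begin{lemma}\label{lem:marked}
  The marked nodes form a trunk, and they have the following properties.
  \begin{enumerate}[(i)]
  \item If $\beta$ is a marked separator node with parent $\alpha$, then $Q_\beta$ precedes $Z_\beta$ and $Q_\alpha\setminus Q_\beta$.
  \item A separator node has at most one marked child.
  \item Let $\beta$ and $\beta'$ be distinct marked separator nodes with the same parent, where $|Q_\beta|\le|Q_{\beta'}|$. Then $Q_\beta$ is an initial segment of the bag of every marked node in the subtree rooted at $\beta'$.
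  \item If $\delta$ is an unmarked child of a marked node $\alpha$, then $N(Z_\alpha)$ precedes $Z_\alpha\cup W_\delta$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We prove the first assertion together with (i). If the branch of a node contains a live vertex, then its parent is marked because branches are nested. Now let $\beta$ be a marked separator node with parent $\alpha$.

  Suppose first that $\beta$ has a marked child, and take $B$ and $A$ for this child as in Lemma~\ref{lem:enter}. Then $N(C_A)\subseteq N(B)=Q_\beta$, so $Z_\beta\subseteq C_A$. The clique $Q_\alpha$ contains $N(B)$ and hence meets $C_A$, so $Q_\alpha\setminus Q_\beta\subseteq C_A$. Both sets avoid $N[B]$, and Lemma~\ref{lem:enter}(ii) gives (i).

  Otherwise $Q_\beta=N(C_A)$ for some proper prefix $A$. Then $Q_\beta\subseteq A$ and $Z_\beta=C_A$. It suffices to show that $\alpha$ is marked and
  \begin{equation}\label{eq:rest}\tag{$\ddag$}
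    Q_\alpha\setminus Q_\beta\subseteq C_A.
  \end{equation}
  This is clear if $\alpha$ is the root. If not, its pivot $x$ lies in $N(C_A)$, so $x$ is live and $\alpha$ is marked. The connected set $C_A\cup\{x\}$ contains $x\in W_\alpha$ and $z\notin W_\alpha$. Hence $C_A$ meets $N(W_\alpha)\subseteq Q_\alpha$, and \eqref{eq:rest} follows because $Q_\alpha$ is a clique.

  For (ii) and (iii) we use the following observation. \emph{Let $B$ and $B'$ be the branches of distinct marked clique nodes with the same grandparent. If $N(B)\subseteq N(B')$, then $N(B)$ precedes $B'$.} Indeed, $B$ and $B'$ are disjoint and have no edge between them. Let $b$ and $b'$ be their first vertices. If $b'<_\pi b$, then $N(B')$ precedes $b$ by Lemma~\ref{lem:enter}(ii), contrary to Lemma~\ref{lem:enter}(i) for $B$. So $b<_\pi b'$, and Lemma~\ref{lem:enter}(ii) for $B$ proves the observation. If $N(B)=N(B')$, then the observation contradicts Lemma~\ref{lem:enter}(i) for $B'$. This proves (ii).

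  For (iii), let $S=Q_\beta$ and $S'=Q_{\beta'}$. By (i), they are distinct initial segments of the same bag, so $S$ is a proper initial segment of $S'$. We are done unless $\beta'$ has a marked child; let $B'$ be its branch. We claim that $S$ precedes $B'$. If $\beta$ has a marked child, this is the observation. Otherwise $S=N(C_A)$ for some $A$. The set $B'\cup(S'\setminus S)$ is connected, avoids $S$, and meets $C_A$ by \eqref{eq:rest}. So it lies in $C_A$, which proves the claim.

  By (ii), every marked node in the subtree of $\beta'$ has its bag inside $S'\cup B'$. It remains to show that this bag contains $S$, which we do from the top down. The bag of a clique node contains the bag of its parent. The bag of a marked separator node below $\beta'$ is an initial segment of the bag of its parent, and it contains the pivot of the parent. This pivot is in $B'$ and hence comes after $S$. In both cases the bag contains $S$.

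  For (iv), the set $N(Z_\alpha)$ precedes $Z_\alpha$: this is trivial at the root, and follows from (i) and Proposition~\ref{prop:tree}(iii) at the other nodes. Let $b$ be the first vertex of $W_\delta$, let $B$ be its component in $G[W_\delta]$, and let $A$ be the set of vertices before $b$. As $b$ is not live and $B$ avoids $A$, the set $N[B]$ avoids $C_A$. Suppose that some $s\in N(Z_\alpha)$ is not in $A$. Then $Z_\alpha$ avoids $A$, so $s\in C_A$. If $\alpha$ is a separator node, this contradicts $s\in Q_\alpha=N(B)$. If $\alpha$ is a clique node, then $Q_\delta=N(B)\subseteq Q_\alpha\subseteq N[C_A]$, and hence $Q_\delta\subseteq N(C_A)$. The vertex $b$ is selected with a label contained in $Q_\delta$, while some vertex of $C_A$ has label $N(C_A)$. Thus $Q_\delta=N(C_A)$, and $\delta$ is marked, a contradiction.
\end{proof}

We next compare $\omega(U)$ with $\pi$. Within a bag, it is best to visit the vertices in the reverse order of $\tau$, since this postpones those nearer to $z$. Part (iii) below says that $\omega(U)$ departs from this order only where $\pi$ does.

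\begin{lemma}\label{lem:omega}
  Let $U$ be a trunk consisting of marked nodes, let $\omega=\omega(U)$, and let $\alpha\in U$.
  \begin{enumerate}[(i)]
  \item The ordering $\omega$ is perfect.
  \item In $\omega$, the bag $Q_\alpha$ precedes the branches of the frontier children of $\alpha$, and all these sets precede $Z_\alpha$.
  \item If $a,b\in Q_\alpha$ satisfy $a<_\tau b$ and $a<_\omega b$, then $a<_\pi b$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $L_\alpha$ be the set of vertices listed before the turn of $\alpha$. It is the union of the sets $N[W_\beta]$, where $\beta\in U$ ranges over the children of $\alpha$ and the earlier siblings of $\alpha$ and of its ancestors. For each such $\beta$, the set $N(W_\beta)$ is an initial segment of $Q_\alpha$ in $\pi$. Indeed, if $\beta$ is a child of $\alpha$, then either $N(W_\beta)=Q_\alpha$ or Lemma~\ref{lem:marked}(i) applies. If $\beta$ is an earlier sibling, then it is a separator node by Lemma~\ref{lem:marked}(ii), and Lemma~\ref{lem:marked}(iii) applies. Furthermore, $W_\beta$ avoids $Q_\alpha$ by Proposition~\ref{prop:tree}, so it is a union of components of $G-Q_\alpha$ other than $Z_\alpha$. It follows that, for every $\alpha\in U$,
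  \begin{enumerate}[(a)]
  \item $L_\alpha\cap Q_\alpha$ is an initial segment of $Q_\alpha$ in $\pi$;
  \item there is no edge between $Q_\alpha\setminus L_\alpha$ and $L_\alpha\setminus Q_\alpha$; and
  \item $L_\alpha$ avoids $Z_\alpha$.
  \end{enumerate}

  By (b), the earlier neighbors in $\omega$ of a vertex of $Q_\alpha\setminus L_\alpha$ lie in the clique $Q_\alpha$. For a vertex in the branch of a frontier node, every earlier neighbor in $\omega$ is also earlier in $\tau$, by Proposition~\ref{prop:tree}(i). Since $\tau$ is perfect and $z$ is simplicial, (i) follows. Assertion (ii) follows from (c) and the definition of $\omega$.

  For (iii), let $\gamma$ be the node at whose turn $b$ is listed, so that $b\in Q_\gamma\setminus L_\gamma$. As $a$ is an earlier neighbor of $b$ in $\omega$, it is in $Q_\gamma$. The set $Q_\gamma\setminus L_\gamma$ is listed in the reverse order of $\tau$, so $a\in L_\gamma$. Now (a) gives $a<_\pi b$.
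\end{proof}

We can now prove the monotonicity property.

\begin{lemma}\label{lem:sweep}
  Let $U$ be a trunk consisting of marked nodes, and let $\sigma$ be the \lbfs{} ordering computed from $\omega=\omega(U)$ in step~2.1. The last vertex of $\sigma$ is either $z$ or in the branch of a marked frontier node.
\end{lemma}
\begin{proof}
  We first show that $\sigma$ and $\omega$ agree on every pair of adjacent vertices. (This holds for any perfect $\omega$; compare \cite{krowiorz,wienobst}.) Otherwise, let $u$ be the first vertex of $\sigma$ having a neighbor $u'$ with $u<_\sigma u'$ and $u'<_\omega u$. When $u$ is selected, all vertices of its label precede it in $\omega$, so they are adjacent to $u'$ by Lemma~\ref{lem:omega}(i). But then $u'$ would have been preferred to $u$.

  Let $\alpha\in U$, and write $Q=Q_\alpha$ and $Z=Z_\alpha$. Let $F$ be the union of $Z$ and the branches of the frontier children of $\alpha$. The first vertex of $F$ in $\sigma$ is selected with a label contained in the clique $Q$. By Lemma~\ref{lem:omega}(ii), any unvisited vertex of $Q$ would have been preferred to it. So $Q$ precedes $F$ in $\sigma$. In particular, all vertices in bags of $U$ precede $z$.

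  It remains to show that $v<_\sigma z$ whenever $v\in W_\delta$ for an unmarked child $\delta$ of $\alpha$. Let $B\subseteq W_\delta$ be the component of $G-Q$ containing $v$. If $N(B)=N(Z)$, then by Proposition~\ref{prop:first} the first vertices of $B$ and of $Z$ in $\sigma$ have the same label when the earlier one is selected. By Lemma~\ref{lem:omega}(ii), the one in $B$ is preferred. In view of Lemma~\ref{lem:lag}(ii), we need only show that $v$ does not lag at $Q$ in $\sigma$.

  Since $v<_\pi z$, Lemmas~\ref{lem:marked}(iv) and~\ref{lem:lag}(i) show that $v$ does not lag at $Q$ in $\pi$. Let $j$ be the smallest index for which $X=Q_j(v)$ and $Y=Q_j(z)$ differ; if there is none, we are done. The first vertex $b$ of $X\triangle Y$ in $\pi$ then lies in $X\setminus Y$.

  Consider any $a\in Y\setminus X$. Take an induced $z$--$a$ path whose vertices other than $a$ are in the $j$-ball of $z$, and let $w$ be the neighbor of $a$ on it. Since $\tau$ is perfect and starts with $z$, the vertex of this path that comes last in $\tau$ is $a$. If $b<_\tau a$, then $b$ and $w$ would both be earlier neighbors of $a$, hence adjacent, contrary to $b\notin Y$. So $a<_\tau b$. As $b<_\pi a$, Lemma~\ref{lem:omega}(iii) gives $b<_\omega a$, and therefore $b<_\sigma a$. Thus $b$ precedes $Y\setminus X$ in $\sigma$, which means that $X\succ_\sigma Y$.
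\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lbfs}]
  We answer ``no'' if $z$ is not simplicial, and otherwise run the algorithm in Figure~\ref{fig:lbfs}. Each iteration but the last adds a node to $U$, so there are fewer than $2n$ iterations. An answer ``yes'' is clearly correct. Conversely, suppose that some \lbfs{} ordering $\pi$ ends with $z$. By Lemma~\ref{lem:sweep} and induction, $U$ always consists of marked nodes, and the test in step~2.4 never succeeds. Hence the answer is ``yes.''

  The detour tree is built with one computation of components per clique node, in $O(nm)$ time. The bag of a clique node other than the root lies in the closed neighborhood of its pivot, and the bag of a separator node lies in the bag of any of its children. So the bags have total size $O(n+m)$. The branches of the frontier nodes are disjoint, and they can be sorted together by one scan of $\tau$. Each iteration therefore takes $O(n+m)$ time, and the total is $O(nm)$.
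\end{proof}

\section{Breadth-first search on chordal graphs}

A \bfs{} ordering need not be perfect, so we use distances instead of separators. We view \bfs{} as the usual queue algorithm: when a vertex is dequeued, its undiscovered neighbors are enqueued in any order. Given a \bfs{} ordering $\sigma$, let $p(v)$ be the first vertex of $N[v]$. For the start vertex $s$ we have $p(s)=s$, and every other vertex $v$ is enqueued by $p(v)$. The map $p$ is monotone: $u\le_\sigma v$ implies $p(u)\le_\sigma p(v)$. Let $p^j$ denote its $j$th iterate.

\begin{proposition}\label{prop:ancestor}
  In a \bfs{} ordering, $p^j(v)$ is the first vertex at distance at most $j$ from $v$.
\end{proposition}
\begin{proof}
  Clearly $\dist(p^j(v),v)\le j$, and the case $j=0$ is trivial. If $j\ge1$ and $\dist(u,v)\le j$, then $u\in N[u']$ for some $u'$ with $\dist(u',v)\le j-1$. By induction, $p^{j-1}(v)\le_\sigma u'$, so $p^j(v)\le_\sigma p(u')\le_\sigma u$.
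\end{proof}

Fix the vertex $z$, and let $d(x)=\dist(x,z)$. For $x\ne v$, let $I(x,v)$ be the set of neighbors of $x$ that are closer to $v$ than $x$ is. For $x\ne z$, the set of \emph{rivals} at $x$ is
\[
  R(x)=\{v : \dist(x,v)=d(x)\text{ and } I(x,v)\subseteq I(x,z)\}.
\]
These vertices are as far from $x$ as $z$ is, and we cannot step toward them without stepping toward $z$. A pair $(x,y)$ is a \emph{safe arc} if $y\in I(x,v)$ for every $v\in R(x)$. Since $z\in R(x)$, this implies $d(y)=d(x)-1$. Chordality enters only through the next lemma, which says that no new rivals appear on the way to $z$.

\begin{lemma}\label{lem:rivals}
  Let $G$ be a chordal graph. If $y\in I(x,z)$ and $y\ne z$, then $R(y)\subseteq R(x)$.
\end{lemma}
\begin{proof}
  Let $v\in R(y)$ and $r=d(y)-1$, so that $d(x)=r+2$. Pick $w\in I(y,v)$; then $\dist(w,v)=d(w)=r$. Take an \lbfs{} ordering starting with $v$. It is perfect, and it is sorted by distance from $v$. Every neighbor $u$ of $y$ with $d(u)\ge r+2$ comes after $y$, since otherwise $u$ would be adjacent to $w$. In particular, $x$ comes after $y$.

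  Suppose that $v\notin R(x)$. We first find a neighbor $u$ of $y$ with $d(u)\ge r+2$ and $\dist(u,v)\le r+1$. If $\dist(x,v)\le r+1$, we take $u=x$. Otherwise $\dist(x,v)=r+2=d(x)$, and we take $u\in I(x,v)\setminus I(x,z)$. This vertex is adjacent to $y$ because both are earlier neighbors of $x$.

  Now $u$ comes after $y$, so $\dist(u,v)=r+1$. Any vertex $u'\in I(u,v)$ is adjacent to $y$, because both are earlier neighbors of $u$. Thus $u'\in I(y,v)\subseteq I(y,z)$, and $d(u')=r$. This contradicts $d(u)\ge r+2$.
\end{proof}

\begin{theorem}\label{thm:bfs-char}
  A vertex $z$ of a chordal graph is a \bfs{} end vertex if and only if there is a directed path of safe arcs to $z$ from a vertex $s$ with $\max_v\dist(s,v)=d(s)$.
\end{theorem}
\begin{proof}
  For the only if direction, let $\sigma$ be a \bfs{} ordering that starts with $s$ and ends with $z$, and let $k=d(s)$. Then $\max_v\dist(s,v)=k$. The vertices $x_j=p^j(z)$, for $j=k,\dots,0$, form a shortest $s$--$z$ path. We show by downward induction on $j\ge1$ that $p^j(v)=x_j$ for all $v\in R(x_j)$, and that $(x_j,x_{j-1})$ is safe. The first statement is clear for $j=k$.

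  Suppose that it holds for $j$. Let $v\in R(x_j)$ and $u=p^{j-1}(v)$. Then $u\in I(x_j,v)\subseteq I(x_j,z)$, so $x_{j-1}\le_\sigma u$ by Proposition~\ref{prop:ancestor}. On the other hand, $v\le_\sigma z$ gives $u\le_\sigma x_{j-1}$ by monotonicity. Hence $u=x_{j-1}$ for every $v\in R(x_j)$, and the arc is safe. If $j\ge2$, then $R(x_{j-1})\subseteq R(x_j)$ by Lemma~\ref{lem:rivals}, so the first statement holds for $j-1$.

  For the if direction, let $s=x_k,\dots,x_0=z$ be the path; then $d(x_j)=j$. Run a \bfs{} $\sigma$ from $s$ with the following rule. When $x_j$ is dequeued, for $j\ge1$, first enqueue its undiscovered neighbors outside $I(x_j,z)$, then $x_{j-1}$ if it is undiscovered, and then the others.

  We claim that $p^j(z)=x_j$ for $0\le j\le k$. This is clear for $j=k$. If it holds for some $j\ge1$, then by Proposition~\ref{prop:ancestor}, no vertex within distance $j-1$ of $z$ has been discovered when $x_j$ is dequeued. Our rule makes $x_{j-1}$ the first such vertex, which proves the claim. It also shows that $x_j$, and all its neighbors outside $I(x_j,z)$, precede $x_{j-1}$.

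  Suppose that $z<_\sigma v$ for some $v$. Then $x_j\le_\sigma p^j(v)$ for $0\le j\le k$, with equality for $j=k$ but not for $j=0$. Choose $j$ with $p^j(v)=x_j$ and $x_{j-1}<_\sigma p^{j-1}(v)$. By Proposition~\ref{prop:ancestor}, every vertex within distance $j-1$ of $v$ comes after $x_{j-1}$. It follows that $\dist(x_j,v)=j$, that $I(x_j,v)\subseteq I(x_j,z)$, and that $x_{j-1}\notin I(x_j,v)$. So $v$ is a rival at $x_j$ and the arc $(x_j,x_{j-1})$ is not safe, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bfs}]
  We compute all distances in $O(nm)$ time. For each pair $x,v$, a scan of $N(x)$ decides whether $v\in R(x)$. If so, a second scan discards the arcs $(x,y)$ with $y\notin I(x,v)$. This finds all safe arcs in $O(nm)$ time. We then search backward from $z$ along safe arcs, and check whether we reach a vertex $s$ with $\max_v\dist(s,v)=d(s)$. Correctness follows from Theorem~\ref{thm:bfs-char}.
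\end{proof}

\section{Listing end vertices of split graphs}

A \emph{split graph} is a graph whose vertices can be partitioned into a clique and an independent set; it is always chordal. We use two known results. First, a vertex $z$ of a chordal graph is an \mns{} end vertex if and only if it is simplicial and the minimal separators contained in $N(z)$ form a chain under inclusion \cite{berry}. The same condition characterizes \ldfs{} end vertices \cite[Lemma~5.2]{cao}. Recall also that every \lbfs{} ordering is an \mns{} ordering \cite{corneil-krueger}.

Second, consider the following problem: given families $\mathcal X$ and $\mathcal Y$, each of at most $q$ subsets of an $h$-element set, decide whether $Y\subseteq X$ for some $X\in\mathcal X$ and $Y\in\mathcal Y$. After complementing the members of $\mathcal X$, this is the orthogonal vectors problem. Under the strong exponential time hypothesis, it cannot be solved in $q^{2-\varepsilon}h^{O(1)}$ time for any $\varepsilon>0$ \cite{williams}. Encoding such families by a split graph is a standard device; see Borassi, Crescenzi, and Habib \cite{borassi}.

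\begin{proof}[Proof of Theorem~\ref{thm:listing}]
  We may assume that $\emptyset\notin\mathcal Y$. Take a clique $M$ consisting of two copies of the ground set and $2h$ padding vertices. For each $X\in\mathcal X$, add a vertex $a_X$ adjacent to both copies of $X$ and to $2h-2|X|$ padding vertices. For each $Y\in\mathcal Y$, add vertices $b_Y$ and $b'_Y$, adjacent to the first and the second copy of $Y$, respectively. This split graph has $O(qh+h^2)$ vertices and edges. It suffices to show that, for each of the four searches, $a_X$ is an end vertex if and only if $X$ contains no member of $\mathcal Y$.

  Suppose that $X$ contains no member of $\mathcal Y$. The vertices $a_{X'}$, for $X'\in\mathcal X$, have distinct neighborhoods of the same size. Hence every vertex outside $M\cup\{a_X\}$ has a neighbor in $M\setminus N(a_X)$. By \eqref{eq:lex}, an \lbfs{} that visits $M\setminus N(a_X)$ and then $N(a_X)$ ends with $a_X$. So $a_X$ is an end vertex of \lbfs, \bfs, and \mns, and hence also of \ldfs.

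  Now suppose that $Y\subseteq X$ for some $Y\in\mathcal Y$. Then $N(b_Y)$ and $N(b'_Y)$ are disjoint nonempty minimal separators contained in $N(a_X)$. So $a_X$ is not an end vertex of \mns, \ldfs, or \lbfs. Assume that a \bfs{} ends with $a_X$, and let $w=p(a_X)$ be its first neighbor. By symmetry, we may assume that $w\notin N(b_Y)$, so all neighbors of $b_Y$ come after $w$. By monotonicity, $p(b_Y)$ does not come after $w$. Hence $p(b_Y)=b_Y$, and the search starts with $b_Y$. But then its second vertex is a neighbor of $b_Y$ and precedes $w$, a contradiction.
\end{proof}

\end{document}
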